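\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amsthm,amssymb}
\newcommand{\D}{\mathbb D_t^{(\alpha )}}
\newcommand{\Rn}{\mathbb R^n}
\DeclareMathOperator{\R}{Re}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem*{cor}{Corollary}

\begin{document}
\pagestyle{plain}
\title{Limiting Amplitude and Stabilization for the Fractional
Diffusion-Wave Equation: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kochubei's principle of limiting amplitude for the
diffusion-wave equation of order $\alpha \in (1,2)$. After the steady
oscillation is subtracted, the theorem follows from H\"older's inequality and
scaling; no explicit formulas or pointwise estimates for the fundamental
solution are needed. The convergence is shown to be uniform and to hold also in
dimension two. We obtain short proofs of the Hilbert space version of the
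principle and of the pointwise stabilization criterion as well.
\end{abstract}

\section{Introduction}

We consider the Cauchy problem for the fractional diffusion-wave equation,
\begin{equation}\label{cauchy}
\D u-\Delta u=f,\quad t>0,\ x\in \Rn ;\qquad u(0,x)=u^0(x),\quad u'_t(0,x)=u^1(x).
\end{equation}
Here $1<\alpha <2$, and $\D u=\frac{\partial}{\partial t}I^{2-\alpha}(u'_t-u'_t|_{t=0})$
is the Caputo-Dzhrbashyan derivative, with
$$
(I^ag)(t)=\frac1{\Gamma (a)}\int\limits_0^t(t-\tau )^{a-1}g(\tau )\,d\tau .
$$
Let $E_{\alpha ,\beta}(z)=\sum_{k\ge 0}z^k/\Gamma (\alpha k+\beta )$ and
$E_\alpha =E_{\alpha ,1}$ be the Mittag-Leffler functions. Throughout the paper,
$\omega >0$ is fixed and
$$
\mu =i^\alpha \omega^\alpha =e^{i\pi \alpha /2}\omega^\alpha \notin (-\infty ,0],
\qquad \varphi (t)=E_\alpha (\mu t^\alpha ).
$$
The function $\varphi$ takes the place of a harmonic oscillation. Its classical
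asymptotics (\cite{KST}, Section 1.8) is
$\varphi (t)=\alpha^{-1}e^{i\omega t}+O(t^{-\alpha})$, of which we need only the
consequence
\begin{equation}\label{phi}
|\varphi (t)|\longrightarrow 1/\alpha ,\quad t\to \infty .
\end{equation}

The main result of Kochubei's paper \cite{K} is the following principle of
limiting amplitude. If $n\ge 3$, $f(t,x)=\varphi (t)F(x)$, and the functions
$u^0,u^1,F$ are bounded and integrable, then for each $x$
\begin{equation}\label{lap}
\frac{u(t,x)}{\varphi (t)}\longrightarrow v(x),\quad t\to \infty ,
\end{equation}
where $v\in H^2(\Rn )$ and $\Delta v-\mu v=-F$. The same paper contains a version
of \eqref{lap} for selfadjoint operators. It also shows that, for $f=0$, $u^1=0$
and bounded continuous $u^0$, the solution stabilizes exactly when the means of
$u^0$ over large balls converge; for the heat equation this criterion is due to
Repnikov and Eidelman \cite{RE}. Later Pskhu \cite{Ps18} studied stabilization for
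rapidly growing and for asymptotically nonnegative data.

The only earlier proof of \eqref{lap} known to us is the one in \cite{K}. It starts
from Pskhu's expression of the fundamental solution through the Wright function
and from pointwise estimates of three kernels \cite{Ps}. The Laplace transform of
the Duhamel kernel is evaluated in terms of the Macdonald function and continued to
the imaginary axis, and then the Duhamel integral is split into parts whose
limits are found separately.

In the proof below, the Duhamel integral is computed exactly. Since
$\D \varphi =\mu \varphi$, $\varphi (0)=1$, and $\varphi'(0)=0$, the difference
$u-\varphi v$ solves the homogeneous equation with the initial functions $u^0-v$
and $u^1$. The kernels which propagate these functions are self-similar. Their
decay therefore follows from H\"older's inequality as soon as their profiles
belong to a suitable space $L_p$, and this we deduce from the $L_p$-norm of a Gaussian.

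The same subtraction proves the Hilbert space theorem, with one of its hypotheses
removed. For the stabilization criterion we use the uniqueness theorem for the
Laplace transform. It replaces the derivative estimates, the subordination
identity, the Abelian theorem for Mellin convolutions, and the Repnikov--Eidelman
theorem, all of which enter the proof in \cite{K}.

The ingredients of our arguments have well-known precedents. For the wave equation
it is customary to derive the principle of limiting amplitude from a decay
theorem; see \cite{Mo,AGPP}. Hankel integrals of the resolvent are a standard tool
for fractional evolution equations \cite{Ba}. Results sharper than our Lemma 1 are
obtained by longer arguments in \cite{Ps,KL}; see also \cite{Ab}. The identity in
Lemma 2 is a classical formula of Dzhrbashyan, and an equivalent form of it is used
in Section 3 of \cite{K}, though not in the proof of \eqref{lap}. The passage to a
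closed span of dilates in Section 4 is the basic idea of Wiener's Tauberian theory
\cite{W}, but Wiener's theorem itself is not needed. Both lemmas are proved here in
full.

\section{The limiting amplitude}

Let $f(t,x)=\varphi (t)F(x)$, and let $u^0,u^1,F$ be bounded. We write
$\widehat g(\xi )=\int e^{-ix\cdot \xi}g(x)\,dx$, denote the norm of $L_p(\Rn )$ by
$\|\cdot \|_p$, and use $*$ for the convolution in $x$. As in \cite{K}, we study the
solution of \eqref{cauchy} given by the fundamental solution,
\begin{equation}\label{rep}
u(t,\cdot )=Z_1(t)*u^0+Z_2(t)*u^1+\int\limits_0^t\varphi (\tau )\,Z_\alpha (t-\tau )*F\,d\tau .
\end{equation}
The kernels (the third one is called $Y$ in \cite{K}) are the integrable functions
of $x$ determined by
\begin{equation}\label{symbol}
\widehat Z_\beta (t,\xi )=t^{\beta -1}E_{\alpha ,\beta}(-t^\alpha |\xi |^2),\qquad \beta =1,2,\alpha .
\end{equation}
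This is their standard description, obtained by applying the Fourier transform to
\eqref{cauchy}; see, for example, \cite{KL}, Sections 1 and 2. Under the H\"older
conditions imposed on the data in \cite{K}, the function \eqref{rep} is the classical
solution \cite{Ps,K14}. We use only \eqref{rep} and \eqref{symbol}, so no smoothness
of the data will be assumed.

\begin{lem}
Let $n\ge 1$, $\max (1,n/2)<q\le \infty$, and $\frac1p+\frac1q=1$. For
$z\in \mathbb C\setminus (-\infty ,0]$ and $\beta >0$, there are radial functions
$G_z,K_\beta \in L_1\cap L_p$ such that
$$
\widehat G_z(\xi )=\frac1{z+|\xi |^2},\qquad \widehat K_\beta (\xi )=E_{\alpha ,\beta}(-|\xi |^2).
$$
\end{lem}

{\it Proof}. For $\R \zeta >0$, the Gaussian
$h_\zeta (x)=(4\pi \zeta )^{-n/2}e^{-|x|^2/(4\zeta )}$ has the Fourier transform
$e^{-\zeta |\xi |^2}$. Put $\eta =e^{-\frac i2\arg z}$, $b=\R \eta >0$, and
\begin{equation}\label{G}
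G_z=\eta \int\limits_0^\infty e^{-\eta zr}h_{\eta r}\,dr.
\end{equation}
We have $|e^{-\eta zr}|=e^{-b|z|r}$ and
$\|h_{\eta r}\|_p=C_{n,p}\,b^{-n/(2p)}r^{-n/(2q)}$. Since $q>n/2$, the integral
\eqref{G} converges absolutely in $L_p$, and in $L_1$ as well (take $q=\infty$). Its
Fourier transform is $\eta /(\eta z+\eta |\xi |^2)$, as required. Moreover, both norms
of $G_z$ are bounded when $|z|\ge 1$ and $|\arg z|$ stays away from $\pi$.

Fix $\theta \in (\pi /2,\pi /\alpha )$. Let $\gamma$ be the contour, oriented upwards,
formed by the arc $\{|s|=1,\ |\arg s|\le \theta \}$ and the rays
$\{|s|\ge 1,\ \arg s=\pm \theta \}$. Then
$$
E_{\alpha ,\beta}(-\lambda )=\frac1{2\pi i}\int\limits_\gamma
\frac{e^ss^{\alpha -\beta}}{s^\alpha +\lambda}\,ds,\qquad \lambda \ge 0.
$$
Indeed, for $\lambda <1$ this follows by expanding in powers of $\lambda$ and using
Hankel's formula $\frac1{2\pi i}\int_\gamma e^ss^{-a}\,ds=1/\Gamma (a)$, and both sides
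are analytic near $[0,\infty )$ because $\alpha \theta <\pi$. Hence we may take
$$
K_\beta =\frac1{2\pi i}\int\limits_\gamma e^ss^{\alpha -\beta}G_{s^\alpha}\,ds.
$$
This integral converges absolutely in $L_1$ and in $L_p$, since $G_{s^\alpha}$ is
bounded in these spaces on $\gamma$, while $e^s$ decays exponentially along the rays.
$\qquad \blacksquare$

\medskip
By \eqref{symbol}, $Z_\beta (t,x)=t^{\beta -1-\alpha n/2}K_\beta (t^{-\alpha /2}x)$. Thus
$\|Z_\beta (t)\|_1=t^{\beta -1}\|K_\beta \|_1$, and H\"older's inequality gives
\begin{equation}\label{decay}
\|Z_\beta (t)*g\|_\infty \le t^{\beta -1-\frac{\alpha n}{2q}}\,\|K_\beta \|_p\,\|g\|_q .
\end{equation}

\begin{lem}
For $\lambda \ge 0$ and $t\ge 0$,
\begin{multline}\label{duh}
\int\limits_0^t(t-\tau )^{\alpha -1}E_{\alpha ,\alpha}(-\lambda (t-\tau )^\alpha )\varphi (\tau )\,d\tau \\
=\sum_{j=0}^\infty (-\lambda )^j(I^{\alpha (j+1)}\varphi )(t)
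=\frac{\varphi (t)-E_\alpha (-\lambda t^\alpha )}{\mu +\lambda}.
\end{multline}
\end{lem}

{\it Proof}. The first equality is obtained by termwise integration. Next,
$I^{\alpha (j+1)}$ takes $t^{\alpha k}/\Gamma (\alpha k+1)$ to
$t^{\alpha m}/\Gamma (\alpha m+1)$, where $m=j+k+1$. So the series in \eqref{duh} equals
$$
\sum_{m=1}^\infty \frac{t^{\alpha m}}{\Gamma (\alpha m+1)}\sum_{j+k=m-1}(-\lambda )^j\mu^k
=\sum_{m=1}^\infty \frac{t^{\alpha m}}{\Gamma (\alpha m+1)}\cdot
\frac{\mu^m-(-\lambda )^m}{\mu +\lambda},
$$
which is the right-hand side. All the series converge absolutely and uniformly for
bounded $\lambda$ and $t$. $\qquad \blacksquare$

\begin{teo}
Let $n\ge 2$ and $u^0,u^1,F\in L_1\cap L_\infty$. Then $v=G_\mu *F$ belongs to
$H^2(\Rn )$ and satisfies $\Delta v-\mu v=-F$, and the relation \eqref{lap} holds
uniformly in $x\in \Rn$.
\end{teo}

{\it Proof}. We have $F\in L_2$ and $\widehat v=\widehat F/(\mu +|\xi |^2)$, where
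$(1+|\xi |^2)/(\mu +|\xi |^2)$ is bounded. Hence $v\in H^2$ and $\Delta v-\mu v=-F$. Also
$v\in L_1\cap L_\infty$, because $G_\mu \in L_1$.

By \eqref{duh} with $\lambda =|\xi |^2$, the two sides of the equality
$$
\int\limits_0^t\varphi (\tau )Z_\alpha (t-\tau )\,d\tau =\varphi (t)G_\mu -Z_1(t)*G_\mu
$$
have the same Fourier transform. Both lie in $L_1$, so the equality holds.
Substituting it in \eqref{rep} we find that, at every point of $\Rn$,
\begin{equation}\label{key}
u(t,\cdot )-\varphi (t)v=Z_1(t)*(u^0-v)+Z_2(t)*u^1.
\end{equation}
Choose $q$ with $\frac n2<q<\frac{\alpha n}2$. The functions $u^0-v$ and $u^1$ belong to
$L_q$, so that \eqref{decay} yields
$$
\sup_x|u(t,x)-\varphi (t)v(x)|=O\bigl( t^{1-\frac{\alpha n}{2q}}\bigr) \longrightarrow 0,
\quad t\to \infty .
$$
It remains to divide by $\varphi (t)$ and use \eqref{phi}. $\qquad \blacksquare$

\medskip
This proves Theorem 1 of \cite{K}. Taking $q$ close to $n/2$, we see in addition that
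the error in \eqref{lap} is $O(t^{1-\alpha +\varepsilon})$ for each $\varepsilon >0$.

\section{The case of a selfadjoint operator}

Let $A\ge 0$ be a selfadjoint operator on a Hilbert space $\mathcal H$, and let
$f_0\in \mathcal H$. Consider the problem
\begin{equation}\label{abs}
\D u+Au=\varphi (t)f_0,\qquad u(0)=u'(0)=0.
\end{equation}
Following \cite{K}, by a strong solution we mean a function
$u\in C^1([0,\infty ),\mathcal H)$ with values in $D(A)$, for which $I^{2-\alpha}u'$ is
continuously differentiable and \eqref{abs} holds. Theorem 2 of \cite{K} is the
``if'' part of the next result under the stronger assumptions $\ker A=\{0\}$,
$f_0\in D(A^{-1})$.

\begin{teo}
Let $u$ be a strong solution of \eqref{abs}, and let $v=(A+\mu )^{-1}f_0$. Then
$u(t)/\varphi (t)\to v$ in $\mathcal H$, as $t\to \infty$, if and only if
$f_0\perp \ker A$.
\end{teo}

{\it Proof}. Let $P_N$ be the spectral projection of $A$ for the interval $[0,N]$. Put
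$w=P_Nu$ and $A_N=AP_N$; the operator $A_N$ is bounded. By \eqref{abs},
$(I^{2-\alpha}w')'=\varphi P_Nf_0-A_Nw$. Integrating from $0$ and applying
$I^{\alpha -1}$, we get $w=I^\alpha (\varphi P_Nf_0-A_Nw)$. Iteration of this equation gives
$$
w=\sum_{j=0}^\infty (I^{\alpha (j+1)}\varphi )\,(-A_N)^jP_Nf_0,
$$
since for fixed $t$ the remainder $(-A_N)^mI^{\alpha m}w$ is
$O(N^mt^{\alpha m}/\Gamma (\alpha m+1))$. We sum the series by \eqref{duh} and let
$N\to \infty$. The result is
$$
u(t)-\varphi (t)v=-E_\alpha (-t^\alpha A)v.
$$

As $E_\alpha (-|\xi |^2)$ is the Fourier transform of a function from $L_1$, the
function $E_\alpha (-\lambda )$ is bounded for $\lambda \ge 0$ and tends to $0$ at
infinity. Also $E_\alpha (0)=1$. By the spectral theorem and dominated convergence,
$E_\alpha (-t^\alpha A)v\to P_0v=\mu^{-1}P_0f_0$, where $P_0$ is the projection onto
$\ker A$. The assertion now follows from \eqref{phi}. $\qquad \blacksquare$

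\section{Pointwise stabilization}

Let now $n\ge 1$, $f=0$, $u^1=0$, so that
\begin{equation}\label{hom}
u(t,x)=(Z_1(t)*u^0)(x)=\int\limits_{\Rn}K_1(y)\,u^0(x-t^{\alpha /2}y)\,dy.
\end{equation}
Denote by $M_Rg(x)$ the mean of a function $g$ over the ball of radius $R$ with center
$x$. Theorem 3 of \cite{K} follows by applying the next result at each point.

\begin{teo}
Let $u^0\in L_\infty$, $x\in \Rn$, and let $c$ be a constant. Then $u(t,x)\to c$, as
$t\to \infty$, if and only if $M_Ru^0(x)\to c$, as $R\to \infty$.
\end{teo}

{\it Proof}. Since $\int K_1=E_\alpha (0)=1$, we may replace $u^0$ by $u^0-c$ and assume
that $c=0$. Let $X$ be the space of radial functions from $L_1$, and
$$
X_0=\Bigl\{ k\in X:\ \lim_{R\to \infty}\int\limits_{\Rn}k(y)\,u^0(x-Ry)\,dy=0\Bigr\} .
$$
The subspace $X_0$ is invariant under dilations, and it is closed because $u^0$ is
bounded. By \eqref{hom}, the two conditions of the theorem say that $K_1\in X_0$ and
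that $\chi \in X_0$, where $\chi$ is the indicator of the unit ball. It suffices to show
that each of them implies $X_0=X$. For $\chi$ this is clear, as radial step functions
are dense in $X$.

Suppose that $K_1\in X_0$, so that $Z_1(t)\in X_0$ for all $t>0$. By the Hahn--Banach
theorem, we have to prove that a bounded radial function $g(|y|)$ annihilating $X_0$
vanishes almost everywhere. Write $\langle k,g\rangle =\int k(y)g(|y|)\,dy$. For
$\lambda \ge 0$,
$$
\int\limits_0^\infty e^{-st}E_\alpha (-\lambda t^\alpha )\,dt=\frac{s^{\alpha -1}}{s^\alpha +\lambda}.
$$
This holds for large $s$ by termwise integration, and for all $s>0$ by analyticity,
since $E_\alpha (-\lambda t^\alpha )$ is bounded. Comparing Fourier transforms, we obtain
the equality $\int_0^\infty e^{-st}Z_1(t)\,dt=s^{\alpha -1}G_{s^\alpha}$ in $L_1$. Together
with \eqref{G}, it shows that for every $z>0$
$$
0=\langle G_z,g\rangle =\int\limits_0^\infty e^{-zr}\langle h_r,g\rangle \,dr.
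$$
The function $r\mapsto \langle h_r,g\rangle$ is bounded and continuous, so it is zero by
the uniqueness theorem for the Laplace transform. In polar coordinates, with
$\rho =|y|^2$, this means that
$$
\int\limits_0^\infty e^{-\rho /(4r)}\rho^{\frac n2-1}g(\sqrt \rho )\,d\rho =0\quad \text{for all $r>0$}.
$$
By the same uniqueness theorem, $g=0$ almost everywhere. $\qquad \blacksquare$

\medskip
The derivation of \eqref{key} used only the boundedness of the data. Combining
\eqref{key} with Theorem 3, we get a criterion for the principle of limiting amplitude
which requires no integrability.

\begin{cor}
Let $n\ge 1$, $u^0,F\in L_\infty$, $u^1=0$, and $v=G_\mu *F$. The function \eqref{rep}
satisfies \eqref{lap} at a point $x$ if and only if $M_R(u^0-\mu^{-1}F)(x)\to 0$, as
$R\to \infty$.
\end{cor}

{\it Proof}. By \eqref{key}, \eqref{phi} and Theorem 3, the relation \eqref{lap} is
equivalent to $M_R(u^0-v)(x)\to 0$. Since $\int G_\mu =\mu^{-1}$,
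$$
M_R(v-\mu^{-1}F)(x)=\int\limits_{\Rn}G_\mu (y)\bigl[ M_RF(x-y)-M_RF(x)\bigr] \,dy.
$$
The expression in brackets is bounded and is $O(|y|/R)$, so the integral tends to
zero by dominated convergence. $\qquad \blacksquare$

\end{document}
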